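\documentclass[aps,prd,twocolumn,amsfonts,amssymb,amsmath,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}

\begin{document}
\title{Exact Condition and Optimal Bounds for Parametric Oscillatory\\
Instability in Signal Recycled Interferometers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the probability of parametric oscillatory instability in an interferometer with arbitrary passive recycling optics and any number of interacting optical and elastic modes. We obtain an instability condition valid at any coupling strength. It implies that the number of unstable modes, integrated over detuning, is exactly the sum of two adiabatic counts, one of which generalizes the usual parametric gain criterion. The integral never exceeds $\pi{\cal Q}/\gamma_*$, where ${\cal Q}$ is the total Stokes coupling and $\gamma_*$ is the smallest relaxation rate. The constant $\pi$ is the best possible. For given losses in the arms and slow elastic relaxation we find, in closed form, the largest unstable range of detuning that any recycling optics can produce. These bounds give a tuning range that is guaranteed to contain a stable operating point, without knowledge of the mode frequencies.
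\end{abstract}
\maketitle

\section{Introduction}

Planned upgrades of LIGO will raise the power in the arms to about $1.5$~MW, and parametric instability is one of the obstacles \cite{asharp}. In this effect, predicted in \cite{bsv}, light of frequency $\omega_0$ excites a Stokes optical mode ($\omega_1$) together with an elastic mode of a mirror ($\omega_m$) when the detuning $\Delta=\omega_0-\omega_1-\omega_m$ is small. Anti-Stokes modes oppose it \cite{ak,bsv2}. The instability has been observed in Advanced LIGO \cite{obs}. It is controlled by thermal tuning \cite{zhao,hardwick}, acoustic dampers \cite{amd} and, recently, optical feedback \cite{pan}.

Braginsky, Gurkovsky, Strigin and Vyatchanin \cite{bgsv} derived the instability condition for an interferometer with power recycling (PR) and signal recycling (SR) mirrors. They treated two cases: four identical mirrors, and one resonant mirror. From the small optical relaxation rates they concluded that signal recycling makes instability less likely. Unequal arms were included in \cite{arms}, several optical modes in \cite{ju}, and nonlinear evolution in \cite{dan}.

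The standard general tool is the parametric gain of Evans, Barsotti and Fritschel \cite{ebf}. It applies to any optical layout, but it takes one elastic mode at a time and evaluates the optical response at the unperturbed elastic frequency. Since the detunings are poorly known, the likelihood of instability is then found by Monte Carlo sampling or parameter scans of a particular design \cite{ebf,gras,green,cohen}. Green {\em et al.} \cite{green} found in this way that dual recycling can produce up to four times as many gain peaks. To our knowledge, no exact expression for the mean number of unstable modes has been given, and no limit on how far recycling optics can increase it.

In this paper we supply both. We drop the restrictions of \cite{bgsv} on the mirrors and the optics, and the single-mode and weak-coupling approximations of \cite{ebf}. We then determine the worst case over all passive optics. For slow elastic relaxation, the unstable detunings occupy a total length of at most
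\begin{equation}\label{Psi}
\Psi(G,\gamma_a)=\frac{\pi\sqrt{\gamma_a(G-\gamma_a)}}{\arcsin\sqrt{\gamma_a/G}}<\pi G ,
\end{equation}
and this value can be approached. Here $\gamma_a$ is the relaxation rate due to losses in the arms, and $G$ is the sum, over the elastic modes, of coupling divided by relaxation rate. We put $\Psi=0$ for $G\le\gamma_a$.

The mathematical tools are classical. We use the argument principle as in the Nyquist criterion, an analogue of the Ronkin function of a polynomial \cite{pr}, the inertia argument of \cite{os}, and harmonic measure. Averaging over a frequency shift follows the idea of the Wegner estimate \cite{wegner}, and (\ref{Psi}) is a limit of the Bode--Fano type \cite{fano}.

Section \ref{SRInt} states the results and applies them to the LIGO scheme. Section \ref{Disc} discusses their consequences and limitations. The proofs are given in the Appendices.

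\section{Signal recycled interferometer}\label{SRInt}

We make the following assumptions.
\begin{itemize}
\item The power $W$ in the main mode is constant, and the equations are linearized in the remaining amplitudes.
\item Only resonant terms are kept, and the number of modes is finite but arbitrary.
\item The optics is passive, and every mode has some loss. The arms may differ, the recycling cavities may have their own modes, and transverse modes may mix.
\item The detuning $\Delta$ is a common shift of the elastic frequencies relative to the optical ones. All other parameters are fixed and arbitrary.
\end{itemize}

\subsection{Equations for the amplitudes}

Let $z$ be the vector of conjugated slow amplitudes of $n$ elastic modes, and $f$ the vector of $n_o$ optical amplitudes. We normalize them so that their squared moduli count quanta. Then
\begin{equation}\label{eom}
\begin{pmatrix}\dot z\\ \dot f\end{pmatrix}={\cal L}(\Delta)\begin{pmatrix}z\\ f\end{pmatrix},\quad
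{\cal L}=\begin{pmatrix}-M-i\Delta&C\\ B&-A\end{pmatrix}.
\end{equation}
Here $M=\diag(\gamma_j+i\Omega_j)$ contains the relaxation rates and frequency offsets of the elastic modes. The matrix $A$ describes the optics.

If only Stokes modes are present, $B=B_S$ and $C=B_S^\dagger$. Conjugated anti-Stokes amplitudes are included by taking
\begin{equation*}
A=A_S\oplus A_A,\quad B=\begin{pmatrix}B_S\\ B_A\end{pmatrix},\quad C=\big(B_S^\dagger,\,-B_A^\dagger\big).
\end{equation*}
The signs express that a Stokes photon is created together with a phonon, while an anti-Stokes photon is created by absorbing one.

For a matrix we write $\re X=(X+X^\dagger)/2$. Passivity and loss mean
\begin{equation}\label{pass}
\re M\ge\gamma_m>0,\qquad \re A\ge\gamma_o>0 .
\end{equation}
Let $b_j$ be the columns of $B_S$. We define
\begin{equation}
{\cal Q}_j=|b_j|^2,\quad {\cal Q}=\sum_j{\cal Q}_j,\quad G=\sum_j\frac{{\cal Q}_j}{\gamma_j}.
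\end{equation}
For one Stokes mode of an arm of length $L$, with mirror mass $m$ and overlapping factor $\Lambda_j$, the coupling is \cite{bgsv}
\begin{equation}\label{Qj}
{\cal Q}_j=\frac{\Lambda_jW\omega_1}{cL\omega_m m}.
\end{equation}
At fixed arm power it does not depend on the recycling optics.

The interferometer of \cite{bgsv} is the special case
\begin{align}
A&=\diag(\gamma_{0+},\ \gamma_{0-}-i\delta),\nonumber\\
B&=\sqrt{\frac{{\cal Q}_1}{2}}\begin{pmatrix}1&-1&1&-1\\1&-1&-1&1\end{pmatrix}.\label{ligo}
\end{align}
The rows refer to the symmetric and anti-symmetric optical modes, and the columns to the four mirrors. The SR mirror sets $\gamma_{0-}$ and $\delta$. Taking $M=\gamma_m$, or keeping only one column, reproduces the characteristic equations of \cite{bgsv}.

Let $N(\Delta)$ be the number of eigenvalues of ${\cal L}(\Delta)$ with positive real part. We study
\begin{equation}
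w=\int N(\Delta)\,d\Delta,\qquad U=\{\Delta:N(\Delta)\ge1\}.
\end{equation}
The total length of the unstable set satisfies $|U|\le w$. If $\Delta$ is random with probability density at most $\rho$, the mean number of unstable modes is at most $\rho w$, and the probability of instability is at most $\rho|U|$.

\subsection{Exact instability condition}

We introduce two adiabatic problems, with $\Sigma(\lambda)=C(\lambda+A)^{-1}B$. In the first, the optical response is frozen at a real frequency $x$. In the second, the elastic response is frozen at a real frequency $y$. Let $n_{\rm el}(x)$ and $n_{\rm opt}(y)$ be the numbers of eigenvalues with positive real part of
\begin{equation}\label{adiab}
\Sigma(ix)-M\quad\text{and}\quad B(iy+M)^{-1}C-A ,
\end{equation}
respectively. We denote their integrals over $x$ and $y$ by $w_{\rm el}$ and $w_{\rm opt}$.

For one elastic mode ($M=\gamma_m$) we have $n_{\rm el}(x)=1$ exactly when
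\begin{equation}\label{gain}
{\cal R}(x)\equiv\re\Sigma(ix)/\gamma_m>1 .
\end{equation}
The quantity ${\cal R}(-\Delta)$ is the usual parametric gain \cite{bgsv,ebf}. Thus $w_{\rm el}$ is the unstable width predicted by the usual criterion.

\paragraph*{Result 1.} {\em The function
\begin{equation}\label{D}
D(x,y)=\det\big[1-(iy+M)^{-1}\Sigma(ix)\big]
\end{equation}
has finitely many zeros $(x_k,y_k)$ in the real plane. Let $2\pi\epsilon_k$ be the change of its phase on a small counterclockwise circle around the $k$-th zero. For every $\Delta$ different from all $y_k-x_k$,
\begin{equation}\label{N}
N(\Delta)=\sum_{k:\ y_k-x_k<\Delta}\epsilon_k .
\end{equation}
Moreover, at any coupling strength,}
\begin{equation}\label{split}
w=w_{\rm el}+w_{\rm opt}.
\end{equation}

The proof is in Appendix \ref{A1}. The interferometer is unstable when the sum (\ref{N}) is positive, so one finite set of points gives the answer for all detunings. Each term of (\ref{split}) comes from an approximation that is individually valid only when one subsystem is much slower than the other. Their sum is nevertheless exact.

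For example, take one elastic mode and one Stokes mode with relaxation rate $\gamma'$. Put $h=\sqrt{{\cal Q}/(\gamma_m\gamma')-1}$ and suppose $h>0$. The zeros are $\pm(\gamma'h,-\gamma_mh)$. Hence $w_{\rm el}=2\gamma'h$, $w_{\rm opt}=2\gamma_mh$ and
\begin{equation}\label{pair}
w=2(\gamma'+\gamma_m)\sqrt{\frac{{\cal Q}}{\gamma_m\gamma'}-1},
\end{equation}
in agreement with the exact two-mode condition in \cite{bgsv}.

\subsection{Mean number of unstable modes}

Let $\lambda_k(\Delta)$ be the eigenvalues of ${\cal L}(\Delta)$, and $\kappa_k(x)$ those of $\Sigma(ix)-M$. We write $a_+=\max(a,0)$.

\paragraph*{Result 2.} {\em The integrated growth rate is given exactly by the first adiabatic problem:
\begin{equation}\label{area}
{\cal A}\equiv\int\sum_k(\re\lambda_k)_+\,d\Delta=\int\sum_k(\re\kappa_k)_+\,dx .
\end{equation}
For every interferometer obeying (\ref{pass}), with or without anti-Stokes modes,
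\begin{equation}\label{budget}
\gamma_mw_{\rm el}+\gamma_ow_{\rm opt}+{\cal A}\le\pi{\cal Q}.
\end{equation}
In particular, with $\gamma_*=\min(\gamma_m,\gamma_o)$,
\begin{equation}\label{main}
|U|\le w\le\pi{\cal Q}/\gamma_* .
\end{equation}
The constant $\pi$ cannot be reduced.}

The proof is in Appendix \ref{A2}, and optimality is shown in Appendix \ref{A5}. The bound (\ref{main}) contains neither the number of optical modes nor any frequency offset. It therefore covers the collective instabilities of nearly degenerate modes of different mirrors. One cannot replace $\gamma_*$ by $\gamma_m$, because (\ref{pair}) diverges as $\gamma'\to0$.

In Results 1 and 2 the matrix $M$ need not be diagonal. We may therefore attach the anti-Stokes amplitudes to $z$ instead of $f$. This replaces $\re M$ by $\re M\oplus\re A_A$ and leaves (\ref{main}) unchanged. So (\ref{main}) also holds when only the Stokes frequencies are shifted.

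\subsection{Losses in the arms and the worst recycling optics}

We now keep only Stokes modes. Let $\Pi$ be the orthogonal projector onto the span of the $b_j$, that is, onto the fields into which the mirrors scatter directly. These fields belong to the arms and suffer the losses there. We assume
\begin{equation}\label{armloss}
\re A\ge\gamma_a\Pi+\gamma_o(1-\Pi),\quad \gamma_a\ge\gamma_o>\bar\gamma,
\end{equation}
where $\bar\gamma=\max_j\gamma_j$. The choice $\gamma_a=\gamma_o$ is always consistent with (\ref{pass}). The elastic frequencies are arbitrary.

\paragraph*{Result 3.} {\em (a) If all $\gamma_j$ equal $\gamma_m$, then at any coupling strength
\begin{equation}\label{lensa}
|U|\le\Psi(G,\ \gamma_a-\gamma_m).
\end{equation}
(b) If the $\gamma_j$ are arbitrary and
\begin{equation}\label{eta}
\eta\equiv\frac{1}{\gamma_o}\Big(\bar\gamma+\frac{2\|B\|^2}{\gamma_o-\bar\gamma}\Big)<1,
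\end{equation}
where $\|B\|$ is the operator norm, then
\begin{equation}\label{lensb}
|U|\le\Psi\Big(\frac{G}{1-\eta},\ (1-\eta)\gamma_a\Big).
\end{equation}
(c) For every $G>\gamma_a$ there are systems obeying (\ref{armloss}), with $\bar\gamma/\gamma_a$ and $\eta$ arbitrarily small, for which $|U|$ is arbitrarily close to $\Psi(G,\gamma_a)$.}

The proofs are in Appendices \ref{A3}--\ref{A5}. For $\gamma_a/G=0.1$, $0.5$ and $0.9$ the ratio $\Psi/G$ is $2.93$, $2$ and $0.75$. It tends to $\pi$ as $\gamma_a\to0$.

For comparison, (\ref{pair}) with $\gamma_m\ll\gamma'$ gives the width $2\sqrt{\gamma'(G-\gamma')}$ for a single cavity. Its maximum over $\gamma'$ is $G$. In this limit no recycling optics, however many gain peaks it creates, exceeds the worst single cavity by more than a factor $\pi$.

\subsection{LIGO scheme: identical and different mirrors}

\paragraph*{Identical mirrors.} The system (\ref{ligo}) separates into two coupled pairs, each with coupling $2{\cal Q}_1$. Put $G_2=2{\cal Q}_1/\gamma_m$. For $\gamma_m\ll\gamma_{0\pm}$, Eq.~(\ref{pair}) gives
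\begin{equation}\label{ident}
w\simeq2\sqrt{\gamma_{0+}(G_2-\gamma_{0+})_+}+2\sqrt{\gamma_{0-}(G_2-\gamma_{0-})_+}.
\end{equation}
Without the SR mirror, $\gamma_{0-}$ equals the relaxation rate $\gamma$ of one arm. Signal recycling therefore lowers $w$ if and only if
\begin{equation}\label{crit}
\gamma_{0-}(G_2-\gamma_{0-})_+<\gamma(G_2-\gamma)_+ .
\end{equation}

\paragraph*{Only one mirror is in resonance.} The zeros of $D$ are given by ${\cal R}(x_k)=1$ and $y_k=\im\Sigma(ix_k)$. For $\delta=0$ and ${\cal R}(0)>1$ there is one positive root $x_0$, and the exact condition (\ref{N}) reads
\begin{equation}\label{one}
|\Delta|<x_0\Big[1+\frac{{\cal Q}_1}{2}\Big(\frac1{\gamma_{0+}^2+x_0^2}+\frac1{\gamma_{0-}^2+x_0^2}\Big)\Big].
\end{equation}
The condition of \cite{bgsv} is $|\Delta|<x_0$. Since ${\cal R}(x_0)=1$, the relative correction lies between $\gamma_m/\gamma_{0+}$ and $\gamma_m/\gamma_{0-}$.

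\paragraph*{Arbitrary mirrors.} Between these two cases the elastic frequencies are split by arbitrary amounts. For equal relaxation rates $\gamma_m\le\gamma_{0\pm}$, Eq.~(\ref{main}) gives $w\le4\pi{\cal Q}_1/\gamma_m$ for every splitting and every position of the SR mirror.

\section{Discussion}\label{Disc}

For estimates we use the parameters of Appendix \ref{param}.

Consider first whether signal recycling makes instability less likely. For identical mirrors $G_2\simeq1.2\times10^4$~s$^{-1}$. Without the SR mirror, (\ref{ident}) gives $w\simeq2.3\times10^3$~s$^{-1}$. The narrowest tuning, $\gamma_{0-}\simeq1.7$~s$^{-1}$, lowers this to $5\times10^2$~s$^{-1}$, which supports the conclusion of \cite{bgsv}. The broadest tuning, $\gamma_{0-}\simeq5\times10^3$~s$^{-1}$, raises it to $1.2\times10^4$~s$^{-1}$. Also, for $\gamma_{0-}<G_2<\gamma$ the SR mirror opens an unstable range that was absent without it. That conclusion thus depends on the tuning and the power. The bound (\ref{main}) holds for all tunings.

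Second, the bounds give a design rule: {\em any interval of detuning longer than $\pi{\cal Q}/\gamma_*$ contains operating points with no growing mode.} Suppose dampers raise $\gamma_m$ to $0.05$~s$^{-1}$. For the four mirrors together we get $\pi{\cal Q}/\gamma_m\simeq870$~s$^{-1}$, or about $140$~Hz. This guarantee needs only the overlapping factors and lower bounds on the relaxation rates. It does not need the elastic frequencies, whose required accuracy was identified in \cite{bgsv} as the main obstacle to prediction.

The rule extends to several groups of modes that do not interact with each other. If a heater setting $u$ shifts the detuning of group $l$ by $r_lu$, the unstable settings have total length at most $\sum_l\pi{\cal Q}^{(l)}/(|r_l|\gamma_*^{(l)})$.

Third, (\ref{split}) controls the error of the usual gain criterion. For one elastic mode that criterion never overestimates $w$. It underestimates it by exactly $w_{\rm opt}$, which by (\ref{budget}) is at most $\pi{\cal Q}/\gamma_o$.

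The results have the following limitations.
\begin{itemize}
\item They are exact for the model (\ref{eom}). A real thermal scan also changes the mode matching, and it does not shift the modes of long recycling cavities together with those of the arms. These changes must be negligible over the scan.
\item The bounds describe the worst case. A particular design may lie far below them, and the optics that approaches them contains many resonators. For weakly damped modes with large overlap, the bound can exceed the available tuning range and then gives no guarantee.
\item Result 3 is proved without anti-Stokes modes. The bound with individual rates $\gamma_j$ is proved only for $\eta<1$. Outside these conditions one must use (\ref{main}), which involves the smallest rate.
\end{itemize}

\section*{Conclusion}

We have obtained the exact instability condition for a recycled interferometer with any number of optical and elastic modes. The number of unstable modes integrated over detuning is the sum of two adiabatic counts and is at most $\pi{\cal Q}/\gamma_*$. For slow elastic relaxation, the largest unstable range over all passive optics is $\Psi(G,\gamma_a)$.

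Signal recycling can raise or lower the probability of instability. It cannot raise it above a limit set by the arm power, the overlapping factors and the losses.

\appendix

\section{Zeros of the determinant}\label{A1}

Here we prove Result 1. We use only that the eigenvalues of $M$ and $A$ have positive real parts.

\paragraph*{The zeros are finite in number.} The real zeros of $D$ are those of the polynomial
\begin{align*}
F(x,y)&=\det\begin{pmatrix}iy+M&-C\\-B&ix+A\end{pmatrix}\\
&=D(x,y)\det(iy+M)\det(ix+A).
\end{align*}
They are also zeros of the polynomial $\bar F$ with conjugated coefficients. By B\'ezout's theorem it suffices to show that any common factor $g$ of $F$ and $\bar F$ is constant.

As a polynomial in $y$, $F$ has leading coefficient $i^n\det(ix+A)$. This has degree $n_o$, and all its zeros lie in $\im x>0$. The zeros of the corresponding coefficient of $\bar F$ lie in $\im x<0$. The leading coefficient of $g$ in $y$ divides both, so it is constant.

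Write $F=gg_1$. The leading coefficient of $g_1$ in $y$ then has degree $n_o$ in $x$. But $F$ itself has degree $n_o$ in $x$, so $g$ does not depend on $x$. Exchanging the roles of $x$ and $y$ shows that $g$ does not depend on $y$ either.

\paragraph*{Counting.} The matrix $X=(iy+M)^{-1}\Sigma(ix)$ obeys
\begin{equation}\label{decay}
\|X\|\le\frac{\rm const}{(1+|x|)(1+|y|)} .
\end{equation}
Hence $D\to1$ uniformly at infinity, and $\sum_k\epsilon_k=0$. Take an oriented straight line that avoids the zeros, and close it by a large arc on its right. We see that the phase of $D$ changes along the line by $-2\pi$ times the sum of the $\epsilon_k$ lying on its right.

On the other hand,
\begin{align}
D(x,y)&=\frac{\det[iy+M-\Sigma(ix)]}{\det(iy+M)}\label{Dv}\\
&=\frac{\det[ix+A-B(iy+M)^{-1}C]}{\det(ix+A)},\nonumber\\
D(t,t+\Delta)&=\frac{\det[it-{\cal L}(\Delta)]}{\det(it+i\Delta+M)\det(it+A)}.\label{Dd}
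\end{align}
These are rational functions of $iy$, $ix$ and $it$, respectively. They have no poles in the closed right half-plane and tend to $1$ at infinity. By the argument principle, the phase changes along vertical, horizontal and diagonal lines are $-2\pi n_{\rm el}(x)$, $-2\pi n_{\rm opt}(y)$ and $-2\pi N(\Delta)$. Comparing the two evaluations, we get (\ref{N}) and
\begin{equation*}
n_{\rm el}(x)=\sum_{x_k>x}\epsilon_k,\qquad n_{\rm opt}(y)=\sum_{y_k<y}\epsilon_k .
\end{equation*}
We integrate these step functions using $\sum_k\epsilon_k=0$:
\begin{gather*}
w_{\rm el}=\sum_k\epsilon_kx_k,\qquad w_{\rm opt}=-\sum_k\epsilon_ky_k,\\
w=\sum_k\epsilon_k(x_k-y_k).
\end{gather*}
This proves (\ref{split}).

\section{Integrated growth rate}\label{A2}

Here we prove (\ref{area})--(\ref{main}). We use two elementary integrals, understood as limits over symmetric intervals:
\begin{align}
\int\ln\Big|\frac{it-a}{it-b}\Big|\,dt&=\pi\big(|\re a|-|\re b|\big),\label{I1}\\
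\int(it+Y)^{-1}dt&=\pi .\label{I2}
\end{align}
The second holds for any matrix $Y$ whose eigenvalues have positive real parts.

\paragraph*{The identity.} Define
\begin{equation*}
\Phi(x,y)=\ln|\det(1-X)|+\re\tr X .
\end{equation*}
For small $X$ we have $\Phi=O(\|X\|^2)$, and the logarithm of the modulus of a nonzero polynomial is locally integrable. By (\ref{decay}), $\Phi$ is absolutely integrable over the plane. We evaluate its integral in two ways.

At fixed $x$, Eqs.~(\ref{Dv}), (\ref{I1}) and (\ref{I2}) give
\begin{align*}
\int\Phi\,dy&=\pi\sum_k|\re\kappa_k|+\pi\re\tr[\Sigma(ix)-M]\\
&=2\pi\sum_k(\re\kappa_k)_+ .
\end{align*}

On the line $(x,y)=(t,t+\Delta)$, the trace $\tr X$ is holomorphic in the right half-plane of $it$ and decays as $t^{-2}$. Its integral therefore vanishes. Since $\sum_k\re\lambda_k=-\re\tr M-\re\tr A$, Eqs.~(\ref{Dd}) and (\ref{I1}) give
\begin{equation*}
\int\Phi\,dt=\pi\sum_k\big(|\re\lambda_k|+\re\lambda_k\big)=2\pi\sum_k(\re\lambda_k)_+ .
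\end{equation*}
Integrating over the remaining variable in each case, we obtain (\ref{area}).

\paragraph*{A first bound.} We have $\Sigma=\Sigma_S-\Sigma_A$, where $\Sigma_S(\lambda)=B_S^\dagger(\lambda+A_S)^{-1}B_S$ and similarly for $\Sigma_A$. By passivity, $\re\Sigma_S(ix)\ge0$ and $\re\Sigma_A(ix)\ge0$. Choose an orthonormal basis $e_k$ in which $\Sigma(ix)-M$ is triangular. Then
\begin{equation*}
\re\kappa_k=e_k^\dagger\re(\Sigma-M)e_k\le e_k^\dagger(\re\Sigma_S)e_k .
\end{equation*}
The right side is nonnegative, so $\sum_k(\re\kappa_k)_+\le\re\tr\Sigma_S$. With (\ref{I2}) this gives
\begin{equation}\label{AQ}
{\cal A}\le\pi{\cal Q}
\end{equation}
whenever $\re M$ and $\re A$ are positive definite.

\paragraph*{The full bound.} Consider the rescaled system
\begin{equation*}
\tilde M=\frac M{\gamma_m},\quad\tilde A=\frac A{\gamma_o},\quad(\tilde B,\tilde C)=\frac{(B,C)}{\sqrt{\gamma_m\gamma_o}} .
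\end{equation*}
Its first adiabatic matrix is $[\Sigma(i\gamma_ox)-M]/\gamma_m$, and the second transforms analogously. By (\ref{split}) and (\ref{area}),
\begin{equation*}
\tilde w=\frac{w_{\rm el}}{\gamma_o}+\frac{w_{\rm opt}}{\gamma_m},\quad
\tilde{\cal A}=\frac{\cal A}{\gamma_m\gamma_o},\quad
\tilde{\cal Q}=\frac{\cal Q}{\gamma_m\gamma_o}.
\end{equation*}
For $0<\alpha<1$ the matrices $\tilde M-\alpha$ and $\tilde A-\alpha$ still have positive definite Hermitian parts. This replacement adds $\alpha$ to every eigenvalue $\tilde\lambda_k$. Applying (\ref{AQ}) to the shifted system, we get
\begin{equation*}
\alpha\tilde w+\tilde{\cal A}\le\int\sum_k(\re\tilde\lambda_k+\alpha)_+\,d\Delta\le\pi\tilde{\cal Q}.
\end{equation*}
The limit $\alpha\to1$ is (\ref{budget}). Together with (\ref{split}) it gives (\ref{main}).

\section{A bound for passive response functions}\label{A3}

\paragraph*{Lemma.} {\em Let $\varphi(s)$ be holomorphic for $\re s>0$ and continuous for $\re s\ge0$. Suppose that $G,\gamma'>0$ and
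\begin{equation}\label{disc}
\lim_{s\to+\infty}s\varphi(s)=G,\qquad\re\varphi\ge\frac{\gamma'}{G}|\varphi|^2 .
\end{equation}
Then the set $E=\{x:\re\varphi(ix)>1\}$ has length at most $\Psi(G,\gamma')$.}

The values of $\varphi$ lie in the disc with diameter $[0,d]$, where $d=G/\gamma'$. If $d\le1$, then $E$ is empty. Otherwise put
\begin{equation}\label{theta}
q=\sqrt{d-1},\quad\zeta_\pm=1\pm iq,\quad\sin\theta=d^{-1/2},
\end{equation}
with $0<\theta<\pi/2$. The points $\zeta_\pm$ are the ends of the chord $\re\zeta=1$. In the open disc define
\begin{equation}\label{u}
u(\zeta)=\frac1{2\theta}\arg\frac{1-\zeta/\zeta_+}{1-\zeta/\zeta_-},
\end{equation}
with the branch that vanishes at $\zeta=0$.

This function is bounded and harmonic. By the inscribed angle theorem it equals $0$ on the arc through the origin, $1$ on the chord, and $\pi/2\theta$ on the other arc. Hence $u>0$ in the disc, and $u>1$ to the right of the chord. Near the origin
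\begin{equation*}
u(\zeta)=\frac{q}{\theta d}\re\zeta+O(|\zeta|^2).
\end{equation*}

Since $\varphi$ is not constant, it maps $\re s>0$ into the open disc. So $u(\varphi(s))$ is a bounded positive harmonic function whose boundary values are at least $1$ on $E$. The Poisson formula gives, for real $s>0$,
\begin{equation*}
s\,u(\varphi(s))\ge\frac1\pi\int_E\frac{s^2\,dx}{s^2+x^2}.
\end{equation*}
As $s\to\infty$ we obtain $|E|\le\pi Gq/(\theta d)=\Psi(G,\gamma')$.

\section{Many elastic modes}\label{A4}

Here we prove parts (a) and (b) of Result 3. Put $\Gamma=\re M$ and
\begin{equation*}
{\cal M}(s)=\begin{pmatrix}s-M&B^\dagger\\B&-A\end{pmatrix},\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\end{equation*}
so that ${\cal L}(\Delta)={\cal M}(-i\Delta)$.

\paragraph*{Elastic branch of the spectrum.} Fix $\alpha$ with $\bar\gamma<\alpha<\gamma_o$. For $\re s>\bar\gamma-\alpha$,
\begin{equation}\label{JM}
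\re[J({\cal M}+\alpha)]=(\re s+\alpha-\Gamma)\oplus(\re A-\alpha)>0 .
\end{equation}
Hence $v^\dagger Jv$ increases strictly along every nonzero solution of $\dot v=({\cal M}+\alpha)v$. It follows that ${\cal M}+\alpha$ has no imaginary eigenvalue. It also follows that $v^\dagger Jv$ is positive on the subspace of solutions that decay as $t\to-\infty$, and negative on the subspace of those that decay as $t\to+\infty$. The dimensions of these subspaces are thus at most $n$ and $n_o$. They add up to $n+n_o$, so both bounds are attained.

The first subspace is therefore a graph $f=K(s)z$ with $\|K\|<1$. The matrix $K(s)$ is holomorphic, because the spectral projector is. Every eigenvalue of ${\cal M}$ with positive real part is an eigenvalue of the $n\times n$ matrix
\begin{equation*}
H=s-M+B^\dagger K .
\end{equation*}
(For one elastic mode this construction is essentially the subordination function of \cite{biane}. We do not use that theory.)

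Invariance of the graph means $B-AK=KH$, or
\begin{equation}\label{ric}
AK+K(s-M)=B-KB^\dagger K .
\end{equation}
Since $\|K\|<1$, this shows first that $K=O(1/s)$ and then that $sK\to B$ as $s\to+\infty$. Evaluating $\re(v^\dagger J{\cal M}v)$ on the graph gives
\begin{equation}\label{lyap}
\re(\Theta H)=\re s-\Gamma+K^\dagger(\re A)K,
\end{equation}
where $\Theta=1-K^\dagger K$ satisfies $0<\Theta\le1$.

\paragraph*{Equal relaxation rates.} For $\Gamma=\gamma_m$ and $\re s\ge0$, Eq.~(\ref{lyap}) becomes
\begin{equation}\label{lyap2}
\re[\Theta(H+\gamma_m)]=\re s+K^\dagger(\re A-\gamma_m)K\ge0 .
\end{equation}
We multiply by $\Theta^{-1}\ge1$ and take the trace. The left side gives $n\re s+\re\tr B^\dagger K$. Using (\ref{armloss}) and then the Cauchy--Schwarz inequality, we find
\begin{align*}
\re\tr B^\dagger K&\ge(\gamma_a-\gamma_m)\tr K^\dagger\Pi K\\
&\ge(\gamma_a-\gamma_m)\,|\tr B^\dagger K|^2/{\cal Q}.
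\end{align*}
So $\varphi=\tr(B^\dagger K)/\gamma_m$ obeys (\ref{disc}) with $\gamma'=\gamma_a-\gamma_m$.

By (\ref{lyap2}), all eigenvalues of $H+\gamma_m$ have nonnegative real parts. At $s=-i\Delta$ these real parts sum to $\gamma_m\re\varphi$. If $\Delta\in U$, one of them exceeds $\gamma_m$, and hence $\re\varphi(-i\Delta)>1$. The Lemma gives (\ref{lensa}).

\paragraph*{Different relaxation rates.} For $\re s\ge0$, Eq.~(\ref{ric}) is equivalent to
\begin{equation*}
K=\int_0^\infty e^{-At}\,(B-KB^\dagger K)\,e^{(M-s)t}\,dt .
\end{equation*}
Therefore $\|K\|\le2\|B\|/(\gamma_o-\bar\gamma)$. Let $k_j$ be the columns of $K$. The $j$-th column of (\ref{ric}) reads
\begin{equation*}
b_j=(A+s-\gamma_j-i\Omega_j+KB^\dagger)\,k_j .
\end{equation*}
We multiply by $k_j^\dagger$ and use $|k_j|^2\le k_j^\dagger(\re A)k_j/\gamma_o$. With (\ref{eta}) this gives
\begin{equation*}
\re(b_j^\dagger k_j)\ge(1-\eta)\,k_j^\dagger(\re A)k_j .
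\end{equation*}
Define
\begin{equation*}
\varphi=\frac1{1-\eta}\sum_j\frac{b_j^\dagger k_j}{\gamma_j},\qquad
\tau=\sum_j\frac{k_j^\dagger(\re A)k_j}{\gamma_j}.
\end{equation*}
Then $\re\varphi\ge\tau$ and $s\varphi\to G/(1-\eta)$. By the Cauchy--Schwarz inequality and (\ref{armloss}),
\begin{equation*}
(1-\eta)^2|\varphi|^2\le G\sum_j\frac{|\Pi k_j|^2}{\gamma_j}\le\frac{G\tau}{\gamma_a}.
\end{equation*}
So $\varphi$ obeys (\ref{disc}) with $G/(1-\eta)$ in place of $G$ and $\gamma'=(1-\eta)\gamma_a$.

Now let $\Delta\in U$, and let $z$ be an eigenvector of $H(-i\Delta)$ whose eigenvalue has positive real part. By (\ref{lyap}), $z^\dagger K^\dagger(\re A)Kz>z^\dagger\Gamma z$. The nonnegative matrix $\Gamma^{-1/2}K^\dagger(\re A)K\Gamma^{-1/2}$ thus has an eigenvalue greater than $1$. Its trace is $\tau$, so $\re\varphi(-i\Delta)>1$. The Lemma gives (\ref{lensb}).

\section{Optics that approaches the bounds}\label{A5}

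Here we prove part (c) of Result 3. One elastic mode suffices. Choose $G'$ with $\gamma_a<G'<G$. Put $d=G'/\gamma_a$ and $\ell=\Psi(G',\gamma_a)$, and take $\zeta_\pm$ and $\theta$ from (\ref{theta}). Define $\varphi_0(s)$ by
\begin{equation}
\frac{1-\varphi_0/\zeta_+}{1-\varphi_0/\zeta_-}=\Big(\frac{s+i\ell/2}{s-i\ell/2}\Big)^{2\theta/\pi}.
\end{equation}
For $\re s>0$ the right side fills the sector $0<\arg<2\theta$. By (\ref{u}), $\varphi_0$ maps the right half-plane onto the part of the disc to the left of the chord. The segment $s=ix$, $|x|\le\ell/2$, goes to the chord, where $\re\varphi_0=1$. The rest of the imaginary axis goes to the circle, where $\re(1/\varphi_0)=1/d$. Expansion at infinity gives $\varphi_0=G'/s+O(s^{-2})$.

The function $Y(s)=G'/\varphi_0-s-\gamma_a$ is therefore bounded and holomorphic for $\re s>0$, continuous up to the boundary, and real for real $s$. On the imaginary axis its real part is nonnegative and vanishes outside the segment. Hence
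\begin{equation*}
Y(s)=\int_{-\ell/2}^{\ell/2}\frac{\sigma(t)\,dt}{s-it},\qquad\sigma(t)=\frac{\re Y(it)}{\pi}\ge0 .
\end{equation*}

Take a grid $t_j$ of step $\delta t$ on the segment, and put $g_j=\sqrt{\sigma(t_j)\delta t}$. For $0<\beta<\gamma_a$ define
\begin{equation*}
A=\begin{pmatrix}\gamma_a&g^T\\-g&\diag(\beta-it_j)\end{pmatrix},\qquad
B=\sqrt{G\gamma_m}\begin{pmatrix}1\\0\end{pmatrix}.
\end{equation*}
This describes an arm mode coupled to a set of passive resonators. For $\gamma_m<\beta$ it obeys (\ref{armloss}) with $\gamma_o=\beta$. Its gain is
\begin{equation*}
{\cal R}(x)=\re\frac{G}{ix+\gamma_a+\sum_jg_j^2/(ix+\beta-it_j)} .
\end{equation*}
Let $\delta t\to0$ and then $\beta\to0$. On $|x|\le\ell/2$ the gain tends uniformly to $(G/G')\re\varphi_0=G/G'>1$. So for some fixed $\delta t$ and $\beta$ we have $w_{\rm el}\ge\ell$.

The gain does not depend on $\gamma_m$ at fixed $G$. We may therefore take $\gamma_m$ so small that $\gamma_m/\gamma_a$ and $\eta$ are as small as we wish. By Appendix \ref{A4}, $N\le1$ for one elastic mode. Then (\ref{split}) gives
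\begin{equation*}
|U|=w\ge w_{\rm el}\ge\Psi(G',\gamma_a).
\end{equation*}
Letting $G'\to G$ and comparing with (\ref{lensa}) proves part (c).

In these examples $\gamma_*=\gamma_m$ and ${\cal Q}/\gamma_*=G$. Since $\Psi(G,\gamma_a)\to\pi G$ as $\gamma_a\to0$, the constant in (\ref{main}) is optimal.

\section{Numerical parameters}\label{param}

To allow direct comparison we take the design values used in \cite{bgsv}, rather than those of the present detectors:
\begin{equation*}
\begin{array}{rclrcl}
\omega_1&=&2\times10^{15}\ {\rm s}^{-1},&L&=&4\ {\rm km},\\
m&=&40\ {\rm kg},&W&=&830\ {\rm kW},\\
\gamma&=&94\ {\rm s}^{-1},&\gamma_{0+}&=&1.5\ {\rm s}^{-1},\\
\omega_m&=&10^5\ {\rm s}^{-1},&\gamma_m&=&6\times10^{-4}\ {\rm s}^{-1}.
\end{array}
\end{equation*}
The SR mirror has transmittance $0.07$. With $r=\sqrt{0.93}$, the rate $\gamma_{0-}$ ranges from $\gamma(1-r)/(1+r)$ to $\gamma(1+r)/(1-r)$. We choose the illustrative overlapping factor $\Lambda_1=10^{-2}$, for which (\ref{Qj}) gives ${\cal Q}_1\simeq3.5$~s$^{-2}$. All numbers in the paper are evaluations of the closed formulas above.

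\end{document}
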